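# Linearly Many Approximate Runs at Every Error Rate, and Their Fast Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squares in a string of length $n$ can be grouped into $O(n)$ runs, which can be found in $O(n)$ time [Kolpakov and Kucherov, FOCS 1999]. If the halves of a square may differ at $k$ positions, both bounds become $O(nk\log k)$ [Nakashima, Radoszewski, and Waleń, ESA 2025]. If they may differ at a fixed percentage of positions, there can be $\Theta(n^2)$ runs.

We show that the dependence on the number of mismatches disappears once the threshold has a relative slack $\varepsilon$. All $k$-mismatch squares are represented by $O(n/\varepsilon^2)$ approximate runs, along each of which the number of mismatches varies by at most $\varepsilon k$. The constant is absolute, the threshold $k$ may grow with the period, even linearly, and the bound is tight for binary strings.

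We use this to estimate the fraction of mismatches between the halves of *every* even-length substring, up to any fixed additive error, in $O(n)$ expected time. Thus approximate tandem repeats of any given percent identity can be found in linear time, up to an arbitrarily small constant slack. Without slack, finding the longest one requires $n^{2-o(1)}$ time under the Orthogonal Vectors Hypothesis.

**Keywords:** string algorithm; $k$-mismatch square; approximate tandem repeat; runs theorem; positive definite kernel

## 1 Introduction

Two adjacent copies of a string form a *square*, also called a *tandem repeat*. A string of length $n$ may have $\Theta(n^2)$ occurrences of squares, but Kolpakov and Kucherov [11] proved that they are described by $O(n)$ runs, computable in $O(n)$ time. Bannai et al. [2] later showed that there are fewer than $n$ runs. Repeats in biological sequences are seldom exact, and the number of differences grows with their length, so programs such as Tandem Repeats Finder [3] model them by percent identity. This paper extends both parts of the theorem of Kolpakov and Kucherov to repeats with any given percentage of mismatches.

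Throughout, $T=T[1..n]$ is a string, $d_H$ is the Hamming distance, and $[a..b)=[a..b-1]$ is an integer interval. Logarithms are binary. Algorithms run on the word RAM, with letters in $[0..n^{O(1)}]$. *With high probability* (w.h.p.) means with probability at least $1-n^{-c}$, for any fixed $c$. For a *period* $\ell$ and $i\in[1..n-2\ell+1]$, we put
$$h_\ell(i)=d_H\big(T[i..i+\ell),\,T[i+\ell..i+2\ell)\big).$$

### 1.1 Approximate Runs with Any Number of Mismatches

The substring $T[i..i+2\ell)$ is a *$k$-mismatch square* if $h_\ell(i)\le k$. A maximal sequence of such squares with one period and consecutive starting positions is a *$k$-run*. Landau, Schmidt, and Sokol [13] computed all $k$-runs in $O(nk\log(n/k))$ time, and Kolpakov and Kucherov [12] in $O(nk\log k+\mathsf{output})$ time. Nakashima, Radoszewski, and Waleń [14] proved that the output has size $O(nk\log k)$. Their bound also holds for *uniform* $k$-runs, along which the set of mismatches does not change.

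We let the threshold depend on the period. A *budget* is a function $k$ from positive integers to positive reals such that $k(\ell)$ is non-decreasing and $k(\ell)/\ell$ is non-increasing. Examples are constants, $\sqrt\ell$, and $\delta\ell$. A $k$-mismatch square is now defined by $h_\ell(i)\le k(\ell)$. For $k(\ell)=\delta\ell$ we call it a *$\delta$-square*, and $\delta$ is the *error rate*.

At a constant error rate, all the bounds above are at least quadratic. This cannot be avoided if the threshold is sharp. In $T=(100)^{n/3}$, for each $\ell\equiv1\pmod 3$, exactly every third position starts a $\frac23$-square of period $\ell$, which gives $\Theta(n^2)$ runs. However, these runs are separated by a single extra mismatch. The following relaxation of uniform $k$-runs ignores such differences.

**Definition 1.** A substring $T[a..b)$ with $b-a\ge2\ell$ is a *$(k,\varepsilon)$-run of period $\ell$* if the values $h_\ell(i)$, $i\in[a..b-2\ell]$, are at most $(1+\varepsilon)k(\ell)$ and differ from each other by at most $\varepsilon k(\ell)$. It *represents* the occurrences $T[i..i+2\ell)$ for these $i$. A *$(k,\varepsilon)$-representation* of $T$ is a set of $(k,\varepsilon)$-runs that represents every occurrence of a $k$-mismatch square.

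Relaxing the threshold for tandem repeats is not new. Kaplan, Porat, and Shafrir [8] did so, for a fixed $k$, to obtain faster algorithms. Our main result bounds the number of runs that are needed.

**Theorem 2.** *For every budget $k$ and every $\varepsilon\in(0,1]$, every string of length $n$ has a $(k,\varepsilon)$-representation of size $O(n/\varepsilon^2)$.*

*For every $\delta,\varepsilon\in(0,1]$ and all sufficiently large $n$, some binary string of length $n$ requires size $\Omega(n/\varepsilon^2)$ for the budget $k(\ell)=\delta\ell$. Both hidden constants are absolute.*

The case $k=\varepsilon=\frac12$ is the linear bound on exact runs, which our proof does not use. At the other extreme, for fixed $\delta$ and $\varepsilon$, cutting the starting positions into pieces of length $\varepsilon\delta\ell$ gives $O(n\log n)$ runs. So, as in the exact case, the difficulty is to show that the $\log n$ scales of periods cannot all contribute $\Omega(n)$ runs.

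The proof in [14] charges $k$-runs to exact gapped repeats, but at a constant error rate the exact matches inside a square may have constant length. We instead map substrings to unit vectors and construct a potential, bounded by $n$, that decreases from each scale to the next. Its decrease pays for the fluctuations of the functions $h_\ell$ at that scale. The potential is introduced in Section 2, and the upper bound is derived in Section 3. The lower bound is proved in Appendix A.

### 1.2 Computing Squares with a Given Error Rate

An *$\varepsilon$-profile* of $T$ consists of a partition of $[1..n-2\ell+1]$ into labelled intervals, for each $\ell\le n/2$, such that $h_\ell(i)/\ell$ is within $\varepsilon$ of the label of the interval containing $i$. Its *size* is the total number of intervals. A single profile serves all error rates.

Hamming distances between a pattern and all fragments of a text can be approximated in near-linear time, as shown by Karloff [9], and in linear time, as shown by Chan et al. [4]. Applying such an algorithm at each scale separately takes $\Omega(n\log n)$ time. In Section 4 we handle all scales in linear total time.

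**Theorem 3.** *There is a randomised algorithm that, given a string of length $n$ and $\varepsilon\in(0,\frac12]$, runs in $n\cdot\varepsilon^{-O(1)}$ expected time and w.h.p. returns an $\varepsilon$-profile of size $O(n/\varepsilon^2)$.*

**Corollary 4.** *Given also $\delta\in(0,1]$, in the same time one can compute w.h.p.:*

1. *$O(n/\varepsilon^2)$ intervals of starting positions, each with a period, that describe all $\delta$-squares and only $(\delta+\varepsilon)$-squares;*
2. *a $(\delta+\varepsilon)$-square at least as long as the longest $\delta$-square, if the latter exists;*
3. *a number between the numbers of $\delta$-squares and of $(\delta+\varepsilon)$-squares that are distinct as strings.*

The error here is additive, so the running time is linear for budgets proportional to $\ell$. For sublinear budgets we prove only the combinatorial bound.

### 1.3 Sharp Thresholds

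The quadratic output size does not rule out a fast exact algorithm for a question with a short answer, such as finding the longest $\delta$-square. In Section 5 we show that slack is needed there too.

The *Orthogonal Vectors Hypothesis* (OVH) states that for no $\gamma>0$ can one decide in $m^{2-\gamma}d^{O(1)}$ time whether two sets of $m$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one vector from each set. It follows from the Strong Exponential Time Hypothesis [19]. Kociumaka, Radoszewski, and Starikovskaya [10] proved a lower bound of this kind for the longest common substring with $k$ mismatches. For squares the length of the compared fragments is tied to their distance, so we need a different reduction.

**Theorem 5.** *Assume OVH. For every rational $\delta\in(0,1)$ there is a fixed alphabet over which, for every $\gamma>0$, no $O(n^{2-\gamma})$-time algorithm decides whether a string of length $n$ contains a $\delta$-square of period at least $n/3$.*

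## 2 An Energy Inequality for Mismatch Rates

Extend $T$ to all integers by $T[t+n]=T[t]$. As in [14], a position $t$ is *$\ell$-mismatching* if $T[t]\ne T[t+\ell]$. Thus $h_\ell(i)$ counts the $\ell$-mismatching positions in the *window* $[i..i+\ell)$, and it is now defined for all $i$.

The periods of *level* $j\ge0$ are $P_j=[2^j..2^{j+1})$. We consider only levels with $2^j\le n/2$. Fix a budget $k$ and put $\tau_j=k(2^j)/2^j$. The sequence $\tau_j$ is non-increasing, and
$$\tau_j2^j\le k(\ell)\le\tau_j\ell\qquad\text{for }\ell\in P_j.\tag{1}$$

For $\ell\in P_j$ and an interval $I$, define the *rate* and the *similarity*
$$y_\ell(I)=\frac{|\{t\in I: t\text{ is $\ell$-mismatching}\}|}{\tau_j|I|},\qquad z_\ell(I)=e^{-y_\ell(I)}.$$
If $I$ has even length, with halves $I^-$ and $I^+$, its *contrast* is
$$c_\ell(I)=|z_\ell(I^-)-z_\ell(I^+)|.$$

In the next lemma, each level trivially contributes at most $n$. The lemma says that all levels together contribute $O(n)$. Its proof is an energy argument; telescoping over scales with the help of positivity is familiar from the study of ergodic averages [6, 7].

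**Lemma 6.** *For every integer $r$,*
$$\sum_{j:\ j+r\ge1}2^{-j}\sum_{\ell\in P_j}\ \sum_{u=1}^{n}c_\ell\big([u..u+2^{j+r})\big)^2\le8n.$$

*Proof.* For an integer $m\ge1$ and a real $\tau>0$, let $\mu=e^{-2/(\tau m)}$ and
$$K_{m,\tau}(u,v)=\mu^{\,d_H(T[u..u+m),\,T[v..v+m))}.$$
Take orthonormal vectors $\mathbf e_*$ and $\mathbf e_a$, one for each letter $a$, and put $f(a)=\sqrt\mu\,\mathbf e_*+\sqrt{1-\mu}\,\mathbf e_a$. Then $\langle f(a),f(b)\rangle$ is $1$ if $a=b$ and $\mu$ otherwise. Hence the unit vectors
$$\mathbf x_u=f(T[u])\otimes\dots\otimes f(T[u+m-1])$$
satisfy $\langle\mathbf x_u,\mathbf x_v\rangle=K_{m,\tau}(u,v)$. For an integer $p\ge1$, define
$$\Phi(m,\tau,p)=\sum_{u=1}^n\Big\|\frac1p\sum_{s=0}^{p-1}\mathbf x_{u+s}\Big\|^2=\frac np+2\sum_{\ell=1}^{p-1}\frac{p-\ell}{p^2}\sum_{u=1}^nK_{m,\tau}(u,u+\ell).$$
Here and below, we use that a sum over $u\in[1..n]$ does not change when $u$ is shifted.

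The first expression shows that $0\le\Phi\le n$. An average of $2p$ consecutive vectors is the mean of two averages of $p$ vectors, so convexity gives $\Phi(m,\tau,2p)\le\Phi(m,\tau,p)$. The second expression shows that $\Phi$ is non-decreasing in $\tau$.

Now let us double $m$. Put $g_\ell(u)=\sqrt{K_{m,\tau}(u,u+\ell)}$. Then $K_{2m,\tau}(u,u+\ell)=g_\ell(u)\,g_\ell(u+m)$, and therefore
$$\Phi(m,\tau,p)-\Phi(2m,\tau,p)=\sum_{\ell=1}^{p-1}\frac{p-\ell}{p^2}\sum_{u=1}^n\big(g_\ell(u)-g_\ell(u+m)\big)^2.\tag{2}$$

For level $j$, take $m=2^{j+r-1}$, $\tau=\tau_j$, and $p=2^{j+2}$, and let $\Phi_j=\Phi(m,\tau,p)$. The two monotonicity properties give $\Phi_{j+1}\le\Phi(2m,\tau,p)$. For $\ell\in P_j$ we have $g_\ell(u)=z_\ell([u..u+m))$ and $(p-\ell)/p^2\ge2^{-j}/8$. Keeping only these periods in (2), we see that the $j$th term of the sum in the statement is at most $8(\Phi_j-\Phi_{j+1})$. The sum telescopes. ∎

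We will apply the lemma to the nodes of a randomly shifted tree. Let $N$ be the power of two in $[3n..6n)$ and choose $s\in[0..n)$ uniformly. The root is $[1-s..1-s+N)$, which contains $[1..2n]$. Each node $I$ of length at least $2$ has children $I^-$ and $I^+$.

**Corollary 7.** *For every integer $r$, the expectation of*
$$\sum_{j:\ j+r\ge1}\ \sum_{\ell\in P_j}\ \sum_{\text{nodes }I:\ |I|=2^{j+r}}c_\ell(I)^2$$
*is at most $48\cdot2^{-r}n$.*

*Proof.* There are at most $6n/2^{j+r}$ nodes of length $2^{j+r}$, and the first position of each is uniform modulo $n$. Apply Lemma 6. ∎

The *marks* of a node $[u..u+2m)$ are $u$, $u+m$, and $u+2m$.

**Observation 8.** *If $J$ is a child of $I$, then $|z_\ell(J)-z_\ell(I)|\le c_\ell(I)$.*

*If $A$ and $A'$ are nodes of equal length and $\min A<\min A'$, then $|z_\ell(A)-z_\ell(A')|$ is at most the sum of $c_\ell(I)$ over the inner nodes $I$ of the tree path from $A$ to $A'$. These nodes are longer than $A$, there are at most two of each length, and each has a mark in $(\min A..\min A']$.*

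*Proof.* The value $z_\ell(I)$ is the geometric mean of $z_\ell(I^-)$ and $z_\ell(I^+)$, so it lies between them. This gives both inequalities. The required mark is the middle one for the lowest common ancestor, the right one for the other ancestors of $A$, and the left one for the other ancestors of $A'$. ∎

## 3 Upper Bound on the Number of $(k,\varepsilon)$-Runs

We now charge the runs of each period to its contrasts. Let $\eta>0$ be a sufficiently small absolute constant. The constants hidden in $O(\cdot)$ do not depend on $\eta$ until the last line of the proof. Put $\theta=\eta\varepsilon$, and let $R$ be the integer with $\theta/2<2^{-R}\le\theta$.

Fix $\ell\in P_j$ with $\ell\le n/2$, and drop it from subscripts. Write $L=2^j$, $\tau=\tau_j$, and $\kappa=\tau L$. By (1), $\kappa\le k(\ell)\le2\kappa$. A *block* is a node of length $L$, and a *cell* is a node of length $\max(1,2^{-R}L)$. Each node $I$ longer than a cell receives the *weight*
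$$w(I)=\begin{cases}c(I)^2\,2^{r/2}&\text{if }|I|=2^rL,\ r\ge1,\\[2pt] c(I)^2\,2^{-r-\min(r,R-r)/2}&\text{if }|I|=2^{-r}L,\ 0\le r<R.\end{cases}$$
In the second case, we call $r$ the *depth* of $I$. Let $W_\ell$ be the total weight for period $\ell$. By Corollary 7, we can fix a tree for which
$$\sum_\ell W_\ell\le48n\Big(\sum_{r\ge1}2^{-r/2}+\sum_{0\le r<R}2^{-\min(r,R-r)/2}\Big)=O(n).\tag{3}$$

Below, $B$ ranges over the blocks that intersect $[1..n-2\ell+1]$. Let $B'$ and $B''$ be the next two blocks, and let $\widehat B=B\cup B'\cup B''$. The set $\widehat B$ lies within the root and contains the window of every $i\in B$. The *load* of $B$ is
$$\lambda(B)=|z(B)-z(B')|^2+|z(B')-z(B'')|^2+\sum_{I\subseteq\widehat B,\ |I|\le L}w(I).$$

**Lemma 9.** $\sum_B\lambda(B)=O(W_\ell)$.

*Proof.* Each weight appears directly in at most three loads. For two adjacent blocks, Observation 8 and the Cauchy–Schwarz inequality bound the squared difference of their similarities by
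$$\Big(2\sum_{r\ge1}2^{-r/2}\Big)\sum_Iw(I),$$
where $I$ ranges over the nodes longer than $L$ that have a mark at the first position of the second block. Each node has only three marks. ∎

Call a position $i$ *good* if $h(i)\le k(\ell)$. Call an interval *steady* if the values of $h$ on it differ by at most $\varepsilon\kappa$. We want to cover the good positions by few steady intervals.

The *variation* of a function $g$ on an interval is $\sum|g(i+1)-g(i)|$, taken over consecutive positions of that interval. If the variation is $v$ and $\xi>0$, a greedy scan splits the interval into at most $1+v/\xi$ parts, on each of which the values of $g$ differ by at most $\xi$.

**Lemma 10.** *The good positions of any block can be covered by $O(1/\varepsilon)$ steady intervals.*

*Proof.* Let $i_1$ and $i_2$ be the first and the last of them. Slide the window from $i_1$ to $i_2$. Since $i_2-i_1<\ell$, every position that leaves belongs to the first window, and every position that enters belongs to the last one. Hence $h$ has variation at most $2k(\ell)\le4\kappa$ on $[i_1..i_2]$. ∎

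For blocks of small load we need a better bound. We first show that their rates are bounded, so that differences of similarities control differences of rates.

**Lemma 11.** *Suppose that $\lambda(B)\le\eta\theta$. Then $|z(I)-z(B)|=O(\sqrt\eta)$ for every node $I\subseteq\widehat B$ whose length is between those of a cell and a block, inclusive. If $B$ also contains a good position, then $z(B)\ge e^{-3}$.*

*Proof.* The similarities of $B$, $B'$, and $B''$ differ by $O(\sqrt\eta)$. A node $J\subseteq\widehat B$ of depth $r$ satisfies
$$c(J)^2\le\eta\theta\,2^{r+(R-r)/2}\le2\eta\,2^{-(R-r)/2}.$$
So the contrasts on a downward path from a block sum to $O(\sqrt\eta)$, and Observation 8 gives the first assertion.

By (1), the window of a good position contains at most $\tau\ell$ mismatching positions. The cells contained in the window cover at least half of it, so one of them has rate at most $2$. Thus $z(B)\ge e^{-2}-O(\sqrt\eta)\ge e^{-3}$. ∎

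Next we split $h$ into a uniformly small part and a part of small variation. Such decompositions are standard for martingales [16].

**Lemma 12.** *Suppose that $\lambda(B)\le\eta\theta$ and $z(B)\ge e^{-4}$. Then there is a function $g$ on $B$, of variation $O(\lambda(B)/\theta)$, such that*
$$h(i)=\tau\ell\,y(B)+\kappa g(i)\pm O(\theta\kappa)\qquad\text{for all }i\in B.$$
*If $\lambda(B)\le\theta^2$, one can take $g=0$.*

*Proof.* All nodes considered in Lemma 11 have similarity at least $e^{-5}$. Their rates are therefore at most $5$, and the difference of two such rates is at most $e^5$ times the difference of the similarities.

For $t\in\widehat B$, let $x(t)$ be the rate of the cell containing $t$. A window partially covers at most two cells, and none if cells have length $1$. Hence
$$h(i)=\tau\sum_{t\in[i..i+\ell)}x(t)\pm10\theta\kappa.$$
On $\widehat B$ we have the Haar expansion
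$$x=y(B)+\big(y(B')-y(B)\big)\mathbf 1_{B'\cup B''}+\big(y(B'')-y(B')\big)\mathbf 1_{B''}+\sum_I\frac{y(I^-)-y(I^+)}2\big(\mathbf 1_{I^-}-\mathbf 1_{I^+}\big),$$
where $I$ ranges over the nodes in $\widehat B$ that are longer than a cell and not longer than a block.

Give each term $\psi$ other than $y(B)$ a depth $r$ and a contrast $c$. The term of a node inherits them from that node. The other two terms have depth $0$ and contrasts $|z(B)-z(B')|$ and $|z(B')-z(B'')|$. By the definition of the load,
$$\sum_\psi c^2\,2^{-3r/2}\le\lambda(B).\tag{4}$$
Put $F_\psi(i)=\frac1L\sum_{t\in[i..i+\ell)}\psi(t)$, so that
$$h(i)=\tau\ell\,y(B)+\kappa\sum_\psi F_\psi(i)\pm10\theta\kappa.$$
Since $\sum_t|\psi(t)|=O(c\,2^{-r}L)$, both the absolute value and the variation of $F_\psi$ are $O(c\,2^{-r})$.

Call $\psi$ *small* if $c\le\theta\,2^{3r/4}$. The term of a node sums to zero, so it contributes at $i$ only if the window covers that node partially. Thus at most four terms of each depth contribute at $i$, and the small terms contribute $O(\sum_r\theta\,2^{-r/4})=O(\theta)$ in total.

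Let $g$ be the sum of $F_\psi$ over the other terms. Each of them satisfies $c\,2^{-r}\le c^2\,2^{-3r/2}/\theta$, so (4) bounds the variation of $g$ as required. If $\lambda(B)\le\theta^2$, then (4) shows that every term is small. ∎

*Proof of the upper bound in Theorem 2.* Call a block $B$ *rough* if $\lambda(B)>\theta^2$. We claim that the good positions of a rough block can be covered by $O(\lambda(B)/\theta^2)$ steady intervals.

If $\lambda(B)>\eta\theta$, then $1/\varepsilon<\lambda(B)/\theta^2$ and Lemma 10 applies. Otherwise, provided that $B$ has a good position, Lemmas 11 and 12 apply. We split $B$ into $O(\lambda(B)/\theta^2)$ parts on which the values of $g$ differ by at most $\theta$. On each part, the values of $h$ differ by $O(\theta\kappa)$, which is at most $\varepsilon\kappa$ for small $\eta$. This proves the claim. By Lemma 9, all rough blocks together need $O(W_\ell/\theta^2)$ intervals.

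Remove the rough blocks from the sequence of blocks. Also cut the sequence just before every mark of a node $I$ with $|I|>L$ and $w(I)>\theta^2$. This leaves $O(1+W_\ell/\theta^2)$ groups of consecutive blocks.

Suppose that a group has a good position, in a block $B_0$. Since $\lambda(B_0)\le\theta^2\le\eta\theta$, Lemma 11 gives $z(B_0)\ge e^{-3}$. For any other block $B$ of the group, the inner nodes of the path from $B$ to $B_0$ have weight at most $\theta^2$. By Observation 8,
$$|z(B)-z(B_0)|\le2\sum_{r\ge1}\theta\,2^{-r/4}=O(\theta).$$
Hence $z(B)\ge e^{-4}$ and $|y(B)-y(B_0)|=O(\theta)$. Lemma 12 with $g=0$ gives $h(i)=\tau\ell\,y(B_0)\pm O(\theta\kappa)$ throughout the group. So the whole group is one steady interval.

Intersect all the resulting intervals with $[1..n-2\ell+1]$ and discard those without a good position. Each remaining interval is the set of starting positions of a $(k,\varepsilon)$-run. By (3), their total number is
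$$\sum_{\ell\le n/2}O(1+W_\ell/\theta^2)=O(n/\theta^2)=O(n/\varepsilon^2).\qquad∎$$

**Remark 13.** The upper bound also holds for weighted mismatches whose cost $d(a,b)$ is a squared Euclidean distance. Examples are $(a-b)^2$ and $|a-b|$ on real letters. For such costs and $t>0$, the matrix $(e^{-t\,d(a,b)})_{a,b}$ is positive semidefinite [17], which supplies the vectors $f(a)$ in Lemma 6. The rest of the proof uses only that costs are non-negative.

The triangle inequality alone would not suffice. Let $T[t]=t$, and let $d(t,t+\ell)$ be $1$ or $\frac12$ according to the parity of $\lfloor t/\ell\rfloor$. This is a metric, and $h_\ell$ alternates between $\ell$ and $\ell/2$ at the multiples of $\ell$. For $k(\ell)=\ell$ and $\varepsilon<\frac12$, it requires $\Omega(n\log n)$ runs.

## 4 Computing Profiles in $O(n)$ Time

In this section $k(\ell)=\ell$, so $y_\ell(I)\in[0,1]$ is the fraction of $\ell$-mismatching positions in $I$. We use the random tree and define $\theta=\eta\varepsilon$, $R$, and cells as in Section 3. At level $j$, with $L=2^j$, a cell has length $m_j>\theta L/2$, and either $m_j\le\theta L$ or $m_j=1$.

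We may assume that $n$ exceeds a suitable constant and that $\varepsilon\ge1/n$. Otherwise we compute all values $h_\ell(i)$ in $O(n^2)$ time and merge them as at the end of the proof of Theorem 3. Counting the set bits of an $O(\log n)$-bit word, or locating one, takes constant time with standard tables.

For $\ell\in P_j$ and a node $I$ of length $2^rm_j$ with $r\ge1$, we say that the pair $(I,\ell)$ has *height* $r$. Put
$$\theta_r=\theta/r^2,\qquad\Delta_\ell(I)=|y_\ell(I^-)-y_\ell(I^+)|.$$
The pair is *active* if $\Delta_\ell(I)>\theta_r/2$, and *essential* if $\Delta_\ell(I)\ge\theta_r$.

We have $c_\ell(I)\le\Delta_\ell(I)\le e\,c_\ell(I)$, and $|I|=2^{j+r'}$ for some $r'\in[r-R..r]$. Summing Corollary 7 over these $r'$ shows that the expected number of active pairs of height $r$, over all levels, is
$$O(2^{R-r}n/\theta_r^2)=O(n\,r^4\,2^{-r}/\theta^3).\tag{5}$$

Theorem 3 will follow from the next lemma.

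**Lemma 14.** *In $n\cdot\theta^{-O(1)}$ expected time one can, w.h.p.:*

*(a) list a set of pairs that includes all essential pairs;*

*(b) build a data structure that, given $\ell$ and a cell $Q$ of its level, returns $y_\ell(Q)\pm\theta$ in $\theta^{-O(1)}$ time.*

There are $\Omega(n\log n)$ pairs, so we cannot inspect them one by one. Let $\Lambda$ be the power of two with $\log^{10}n\le\Lambda<2\log^{10}n$. We prove the lemma separately for periods at least $\Lambda$ and for shorter ones.

### 4.1 Long Periods

Fix a level $j$ with $L=2^j\ge\Lambda$. We sample positions and split each shift between the two compared fragments, as Chan et al. [4] do. Put
$$S=2^{\lfloor j/2\rfloor},\qquad U=[0..S),\qquad V=\{L,L+S,\dots,2L-S\}.$$
Every $\ell\in P_j$ is uniquely $u+v$ with $u\in U$ and $v\in V$. Both sets have size $\Theta(\sqrt L)$.

Let $Q$ be a node at least as long as a cell. A *probe* of $Q$ chooses a uniform $t\in Q$ and a uniform linear map $f$ from letters, viewed as bit vectors, to $\mathbb F_2$. It gives each $u\in U$ the bit $f(T[t-u])$ and each $v\in V$ the bit $f(T[t+v])$. The bits of $u$ and $v$ differ with probability $\frac12y_{u+v}(Q-u)$.

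After $b$ independent probes, which take $O(b\sqrt L)$ time, each $u$ and each $v$ has a $b$-bit *signature*. We estimate $y_{u+v}(Q)$ by $2/b$ times the Hamming distance of the two signatures.

Suppose that $L^{-1/5}\le\zeta\le\theta$. Shifting $Q$ by $u$ changes its rate by at most $S/|Q|\le2/(\theta\sqrt L)\le\zeta/16$. Hoeffding's inequality therefore gives
$$\Pr[\text{the estimate has error at least }\zeta/8]\le2e^{-\zeta^2b/512}.\tag{6}$$

This proves part (b) for long periods. If $\theta<L^{-1/5}$, we answer a query directly in $O(L)=O(\theta^{-5})$ time. Otherwise we store signatures of length $b=O(\theta^{-2}\log n)$ for every cell, and a query takes $O(\theta^{-2})$ time. Preprocessing a level takes $O(\theta^{-3}n\log n/\sqrt L)$ time, which sums to $O(\theta^{-3}n)$.

For part (a), tabulation in the style of the Four Russians [1] would cost $O(n/j)$ at level $j$ for fixed $\theta$, and hence $O(n\log\log n)$ in total. We combine it with group testing on square arrays [15] to make the sum over levels converge.

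**Lemma 15.** *Let $I$ be a node of length $2^rm_j$, where $r\ge1$ and $L=2^j\ge\Lambda$. Let $\zeta=\theta_r$, and let $\alpha$ be the number of active pairs $(I,\ell)$ with $\ell\in P_j$. In expected time $O(\zeta^{-6}(L/j^{3/2}+\alpha))$, one can list a subset of $P_j$ that w.h.p. contains every $\ell\in P_j$ for which $(I,\ell)$ is essential.*

*Proof.* If $\zeta<j^{-1/4}$, list all of $P_j$. From now on, assume $\zeta\ge j^{-1/4}$, so that (6) applies. Call $(u,v)$ active or essential if $(I,u+v)$ is.

Let $G=\lfloor\sqrt j\rfloor$. Arrange $V$, in uniformly random order, into $G\times G$ grids, the last of which may be incomplete. A *line* is a row or a column of a grid. There are $O(|V|/G)$ lines. A *test* is a pair $(u,X)$, where $u\in U$ and $X\subseteq V$ is a line or a singleton.

*Outcomes of tests.* We perform $\rho=\Theta(\zeta^{-2}j^{-1}\log n)$ independent rounds. Each round makes $b=\lfloor j/8\rfloor$ probes of $I^-$ and $b$ probes of $I^+$. The round *votes* for $(u,X)$ if, for some $v\in X$, its estimates of $y_{u+v}(I^-)$ and $y_{u+v}(I^+)$ differ by more than $3\zeta/4$. A test is *positive* if at least half of the rounds vote for it.

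Put $\beta=4e^{-\zeta^2b/512}$. By (6), a test containing an essential pair misses a given vote with probability at most $\beta$. A test containing no active pair receives it with probability at most $G\beta$. Since $\zeta^2j\ge\sqrt j$ and $j$ is large, $4G\beta=e^{-\Omega(\zeta^2j)}$. In both cases, the outcome is wrong with probability at most
$$2^\rho(G\beta)^{\rho/2}=(4G\beta)^{\rho/2}\le n^{-C},$$
where the constant $C$ is as large as we wish. Wrong outcomes contribute negligibly to the expected time, so we assume that there are none.

*Evaluating tests.* In one round, the vote for $(u,X)$ depends on $u$ only through its two signatures. Together these have at most $2^{2b}\le L^{1/4}$ possible values. For each round and each value, we store two packed bit vectors: the votes for all lines and the votes for all singletons. Including the probes, this takes time
$$O(\rho L^{3/4})=O(\zeta^{-2}L/j^{3/2}),$$
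because $L^{1/4}\ge\log^{5/2}n$.

Given $u$, we look up $\rho$ vectors and compute their coordinatewise majority. Majority has Boolean circuits of size $O(\rho)$, and one bitwise operation evaluates a gate on $\Theta(\log n)$ coordinates. Thus all line tests of $u$ take $O(\zeta^{-2}|V|/j^{3/2})$ time, and all its singleton tests take $O(\zeta^{-2}|V|/j)$ time. Extracting a positive test takes constant time.

*The algorithm.* For each $u$, evaluate its line tests. Let $Z_u$ be the number of crossings of a positive row with a positive column of the same grid. We obtain $Z_u$ by multiplying two counts in each grid that has a positive line. If $Z_u\le|V|/j$, list $u+v$ for every $v$ at a crossing. Otherwise evaluate the singleton tests of $u$ and list $u+v$ for the positive ones. In both cases, all essential pairs are listed.

*Running time.* Let $\alpha_u$ be the number of $v$ with $(u,v)$ active. At most $3\alpha_u$ tests of $u$ are positive, so processing $u$ takes time
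$$O\Big(\zeta^{-2}\big(|V|/j^{3/2}+\alpha_u+\min(Z_u,|V|/j)\big)\Big).$$
Let $Z'_u$ be the sum, over the grids, of the squared number of such $v$ in the grid. Then $Z_u\le Z'_u$. Two distinct elements of $V$ share a grid with probability at most $G^2/|V|\le j/|V|$. Therefore
$$\mathbb E\big[\min(Z'_u,|V|/j)\big]\le\min\big(\alpha_u+\alpha_u^2j/|V|,\ |V|/j\big)\le2\alpha_u.$$
For the last inequality, use the first argument if $\alpha_u\le|V|/j$ and the second otherwise. Summing over $u$ proves the lemma, since $|U||V|=L$. ∎

There are $O(n/(2^r\theta L))$ nodes of length $2^rm_j$. By (5), applying Lemma 15 to all levels and nodes takes expected time
$$O\bigg(\sum_{r\ge1}\frac{r^{12}}{\theta^6}\Big(\sum_{j\ge1}\frac n{2^r\theta j^{3/2}}+\frac{nr^4}{2^r\theta^3}\Big)\bigg)=O(n/\theta^9).$$
This proves Lemma 14 for long periods.

### 4.2 Short Periods

For $\ell<\Lambda$, we evaluate one Boolean circuit on many parts of the string at once. A *chunk* is a node of length $\Lambda^2$. We simply list all $O(n/\Lambda)$ pairs $(I,\ell)$ with $|I|>\Lambda^2$. Every other pair, and every cell query, depends only on the $\Lambda^2+\Lambda$ letters starting at the beginning of one chunk. One radix sort renames these letters, separately for each chunk, to $(2\log\Lambda+1)$-bit numbers.

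Following Karloff's idea [9], we reduce to a binary alphabet. Put $\zeta=\theta/(40\log^2\Lambda)$. Choose a binary linear code for the renamed letters, of length $b=O(\zeta^{-2}\log\Lambda)$, whose non-zero words all have weight $(1\pm\zeta)b/2$. By Hoeffding's inequality, a random generator matrix works with probability at least $\frac12$, and we can check it exhaustively.

Let $D_\ell(I)$ be the Hamming distance between the encodings of the fragments at $I$ and $I+\ell$. Then $2D_\ell(I)/(b|I|)$ is within $\zeta$ of $y_\ell(I)$.

The circuit for a chunk first encodes its letters, with $O(b\log\Lambda)$ gates per letter. For a cell $Q$ of level $j$, the values $D_\ell(Q)$ for all $\ell\in P_j$ are given by two convolutions of $0/1$ sequences of length $O(2^jb)$. Each convolution is one product of $O(2^jb\log(\Lambda b))$-bit integers, and $s$-bit integers can be multiplied by circuits of size $O(s\log s\log\log s)$ [18]. The values $D_\ell(I)$ for longer nodes are obtained by additions.

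The circuit outputs each cell estimate, rounded to $O(\log(1/\theta))$ bits with total error at most $\theta$. It also outputs a flag for each pair $(I,\ell)$ within the chunk. For a pair of height $r$, the flag is set if the estimates for $I^-$ and $I^+$ differ by more than $3\theta_r/4$. Here $r\le2\log\Lambda$, so $\zeta\le\theta_r/10$. Consequently, all essential pairs are flagged, and all flagged pairs are active.

There are $\log\Lambda$ levels, and a chunk has $O(\Lambda^2/(\theta2^j))$ cells of level $j$. So the circuit has size $\Lambda^2(\theta^{-1}\log\Lambda)^{O(1)}$. The code and the circuit are constructed once, in $(\Lambda/\theta)^{O(1)}$ expected time.

Divide a machine word into $\Theta(\log n/\log\Lambda)$ fields, each holding a renamed letter from a different chunk. Loading takes constant time per letter. A shift and a mask isolate one input bit in every field, and each gate is then evaluated in all fields in constant time. Since $\log\Lambda=O(\log\log n)$, processing all chunks takes time
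$$O(n)+\frac n{\log n}\,(\theta^{-1}\log\Lambda)^{O(1)}=n\cdot\theta^{-O(1)}.$$
We keep the output words. A cell estimate is read in $O(\log(1/\theta))$ time. Each set flag is extracted in constant time, and by (5) their expected number is $O(n/\theta^3)$. This completes the proof of Lemma 14. ∎

### 4.3 Assembling the Profile

*Proof of Theorem 3.* Apply Lemma 14. For each $\ell$, cut the root just before the marks of all nodes listed with $\ell$, and call the resulting intervals *stretches*. One radix sort orders the cuts for all periods. The expected total number of stretches is $n\cdot\theta^{-O(1)}$.

Consider two cells of one stretch. By Observation 8, no inner node of the path between them is listed with $\ell$, so none forms an essential pair with $\ell$. The similarities of the two cells therefore differ by at most $2\sum_r\theta_r=O(\theta)$, and their rates also differ by $O(\theta)$.

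Query the first cell of every stretch, and let $\hat x(t)$ be the answer for the stretch containing $t$. Label each cell $Q$ that intersects $[1..n-2\ell+1]$ with the average of $\hat x$ over the window of $\min Q$. This label is within $O(\theta)$ of $h_\ell(i)/\ell$ for every $i\in Q$. Indeed, $\hat x$ is within $O(\theta)$ of the rate of every cell. If $m_j>1$, the one partially covered cell and the shift from $\min Q$ to $i$ each add an error of at most $O(m_j/\ell)=O(\theta)$. For small $\eta$, the total error is at most $\varepsilon/4$.

The cells whose windows lie inside a given stretch are consecutive and have equal labels, so we output them as one interval. Each cut affects $O(1/\theta)$ other cells, and each of their labels is computed in $O(1/\theta)$ time. Restricting to valid starting positions, we obtain an $(\varepsilon/4)$-profile in $n\cdot\theta^{-O(1)}$ expected time.

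It remains to reduce its size. For each period, scan the intervals from left to right and merge them into groups. Start a new group whenever a label differs from the first label of the current group by more than $3\varepsilon/4$. Giving each group its first label yields an $\varepsilon$-profile.

At the first positions of two consecutive groups, the values of $h_\ell$ differ by more than $\varepsilon\ell/4$. Hence, for $k(\ell)=\ell$, the starting positions of a $(k,\varepsilon/4)$-run include the first position of at most one group. For this budget, every even-length substring must be represented. By Theorem 2, there are $O(n/\varepsilon^2)$ groups. ∎

*Proof of Corollary 4.* Compute an $(\varepsilon/2)$-profile and keep the intervals with label at most $\delta+\varepsilon/2$. This gives part 1, and the largest period that is kept gives part 2.

For part 3, we use the sweep from [14, Section 5]. Let $\mathsf{LPF}[i]$ be the length of the longest prefix of $T[i..n]$ that also starts at an earlier position of $T[1..n]$. This array can be computed in linear time [5], and its variation is $O(n)$ [14].

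We count the kept pairs $(i,\ell)$ with $\mathsf{LPF}[i]<2\ell$. These are leftmost occurrences, so they are distinct $(\delta+\varepsilon)$-squares, and every distinct $\delta$-square is among them. To count them, sweep over $i$, maintaining an indicator array of the periods kept at $i$ and the number of those periods that exceed $\mathsf{LPF}[i]/2$. Each interval endpoint and each unit change of $\mathsf{LPF}$ costs constant time. ∎

## 5 Hardness of Finding Long $\delta$-Squares

Fix a rational $\delta\in(0,1)$, and let $\mathcal A,\mathcal B\subseteq\{0,1\}^d$ be sets of $m$ vectors, with $m$ sufficiently large. Fix a prime $q$ that is congruent to $1$ modulo the denominator of $\delta$. Then $1-1/q>\delta$. Let $D=q^s-1$, for the least $s$ such that $\delta D\ge4d+2$ and $(1-\delta)D\ge d+2$. Thus $D=O(d)$, and $\delta D$ is an integer.

We construct gadgets whose full distances do not depend on the vectors, but whose prefixes reveal orthogonality.

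**Lemma 16.** *There are strings $X(a)$, $Y(b)$, and $Z$ of length $D$ over $\{0,1,2,3\}$, each computable in $O(d)$ time, such that for all $a,b\in\{0,1\}^d$:*

1. *the three strings end with $0$, and their pairwise Hamming distances equal $\delta D$;*
2. *the gain*
$$g_{a,b}(o)=d_H\big(X(a)[1..o],Y(b)[1..o]\big)-d_H\big(Y(b)[1..o],Z[1..o]\big)$$
*is positive for some $o\in[0..D)$ if and only if $a\cdot b=0$.*

*Proof.* We describe the strings by columns $(x,y,z)$. For bits $\alpha$ and $\beta$, let $C(\alpha,\beta)=(2-\alpha,\,3-2\beta,\,0)$. Its first two letters agree exactly when $\alpha=\beta=1$, and both differ from the third. So it changes the gain by $-\alpha\beta$. Take, in order:

- the columns $C(a_t,b_t)$ for $t\in[1..d]$;
- the columns $(1,0,0)$ and $(0,0,1)$;
- the columns $C(a_t,1-b_t)$ and $C(1-a_t,1)$ for $t\in[1..d]$;
- $d$ columns $(1,0,0)$, followed by $d+1$ columns $(0,1,0)$.

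The gain decreases to $-a\cdot b$, takes the value $1-a\cdot b$ for one step, decreases to $-d$, and then increases to $0$.

So far there are $5d+3$ columns, and each pairwise distance is $4d+2$. Append $\delta D-4d-2$ columns $(0,1,2)$, and then $(1-\delta)D-d-1\ge1$ columns $(0,0,0)$. These do not change the gain. ∎

*Proof of Theorem 5.* The string $T$ has three zones of $4m$ gadgets each, so $n=12mD$. The first zone is the list of all $X(a)$, $a\in\mathcal A$, repeated four times. The second is the list of all $Y(b)$, $b\in\mathcal B$, repeated four times. The third is $Z^{4m}$.

We make two modifications. First, we change the last letter of one gadget of the middle zone from $0$ to $1$. Second, we pair the $o$th letter of every gadget with the *tag* $\operatorname{Tr}(\omega^o)\in\mathbb F_q$, where $\omega$ generates $\mathbb F_{q^s}^*$ and $\operatorname{Tr}$ is the trace to $\mathbb F_q$. The alphabet has size $4q$.

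Consider a period $\ell\ge n/3$. If $D\nmid\ell$, then $\operatorname{Tr}((\omega^\ell-1)\omega^o)$ vanishes for exactly $q^{s-1}-1<D/q$ offsets $o$. The tags alone then give
$$h_\ell(i)\ge\lfloor\ell/D\rfloor(1-1/q)D>\delta\ell,$$
since $\ell/D\ge4m$ is large.

Now let $\ell=pD$, where $p\ge4m$. Positions at distance $\ell$ have equal tags and lie in different zones. A substring of length $2\ell$ contains the whole middle zone, so the changed letter adds exactly one mismatch. If the substring starts at the beginning of a gadget, it has $\delta\ell+1$ mismatches by Lemma 16.

Otherwise, it starts after $o\in[1..D)$ letters of gadget number $x$, counting from $0$. Then $x+2p<12m$, so gadgets $x$, $x+p$, and $x+2p$ lie in the first, second, and third zone, respectively. Say that they come from $X(a)$, $Y(b)$, and $Z$. Sliding the window by $o$ positions from the beginning of gadget $x$ shows that the number of mismatches is
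$$\delta\ell+1-g_{a,b}(o).$$
This is at most $\delta\ell$ for some $o$ exactly when $a\cdot b=0$.

Finally, every pair $(a,b)$ arises in this way. Choose the corresponding indices $x\in[0..m)$ and $x+p\in[5m..6m)$; then $p>4m$ and $x+2p<12m$. Hence $T$ contains a $\delta$-square of period at least $n/3$ if and only if there is an orthogonal pair. Since $n=O(md)$ and $T$ is constructed in $m\,d^{O(1)}$ time, the theorem follows. ∎

## A Proof of the Lower Bound in Theorem 2

A unary string needs one run for each period, which settles the case $\varepsilon>1/36$. So let $\varepsilon\le1/36$. We construct a string in which each of $\Omega(1/\varepsilon^2)$ scales requires $\Omega(n)$ runs.

Let $q$ be the largest even integer not exceeding $1/(18\varepsilon)$, and put $J=q^2\ge4$. Let $M$ be the least multiple of $3$ with $M\ge6q/\delta$. Then $M\le9q/\delta$. Write $\nu(x)$ for the number of ones in the binary expansion of $x$, and put
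$$s(x)=\min\big(2q,\ \max(0,\ \nu(x)-J/2+q)\big).$$
Let $T$ be the concatenation of the *pieces* $1^{s(x)}0^{M-s(x)}$ for $x\in[0..2^J)$. Its length is $n=2^JM$.

Fix $j\in[2..J)$ and a period
$$\ell\in[2^{j-2}M..2^{j-1}M)\qquad\text{with}\qquad\ell\bmod M\in[M/3..2M/3).$$
All ones lie in the first thirds of their pieces, so no two ones are at distance $\ell$. Hence $h_\ell(i)$ equals the number of ones in $T[i..i+2\ell)$.

For each multiple $x_0\in[0..2^J)$ of $2^{j+1}$, consider the two substrings of length $2\ell$ that start at the beginnings of pieces $x_0$ and $x_0+2^j$. Each meets at most $3\ell/M$ pieces, and so contains at most $6q\ell/M\le\delta\ell$ ones. Thus both are $\delta$-squares.

Each of the two squares meets at most $2^j$ pieces and fully contains the first $2^{j-1}$ of them. For $x\in[x_0..x_0+2^j)$ we have $\nu(x+2^j)=\nu(x)+1$. It follows that $s(x+2^j)\ge s(x)$, and the inequality is strict whenever
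$$|\nu(x)-(J/2-1)|<q.\tag{7}$$

As $x_0$ varies, the numbers $x\in[x_0..x_0+2^{j-1})$ range over all $J$-bit numbers whose bits $j$ and $j-1$ are zero. On this set, $\nu$ has mean $J/2-1$ and variance less than $q^2/4$. By Chebyshev's inequality, at most a quarter of these numbers violate (7).

Consequently, for at least half of the values $x_0$, at least half of the corresponding numbers $x$ satisfy (7). For each such $x_0$, the numbers of mismatches of the two squares differ by at least
$$2^{j-2}>\frac\ell{2M}\ge\frac{\delta\ell}{18q}\ge\varepsilon\delta\ell.$$
A $(k,\varepsilon)$-run that represents the first square therefore represents neither the second square nor any later one. So different such values $x_0$ require different runs.

This gives at least $2^{J-j-2}$ runs for each of $2^{j-2}M/3$ periods, that is, $n/48$ runs for each $j$. The total is at least $(J-2)n/48=\Omega(n/\varepsilon^2)$. For a larger length, concatenate as many copies of $T$ as fit, pad with zeros, and apply the argument within each copy. ∎
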